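\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cala}{\mathcal{A}_*}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Invertibility of Positive Wavelet Toeplitz Operators and a Sharp Uncertainty Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a positive Toeplitz operator associated to the continuous wavelet transform is invertible if the set where its symbol is small has zero density along cones and a thick complement in the horizontal directions. The wavelet needs only mild decay and regularity, and zero density cannot be replaced by small density. As an application, we find the exact growth threshold for the wavelet uncertainty principle: it holds for every set whose measure in hyperbolic balls of radius $R$ is $o(R)$, and it can fail for sets of linear growth.
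\end{abstract}

\section{Introduction}

In some of the most robust forms of the uncertainty principle, localization is measured only by the size of a set. Benedicks~\cite{benedicks} proved that a nonzero function and its Fourier transform cannot both vanish outside sets of finite measure, and Amrein and Berthier~\cite{amrein} proved the corresponding norm inequality. The counterpart for the short-time Fourier transform is due to Jaming~\cite{jaming}, Janssen~\cite{janssen}, and Wilczok~\cite{wilczok}. Our subject is the wavelet transform. Equip $\HH=(0,\infty)\times\R^d$ with the hyperbolic metric and the measure $d\mu=a^{-d-1}\,da\,db$. Call $\psi\in L^2(\R^d)$ \textit{admissible} if $\int_0^\infty|\hat\psi(a\xi)|^2\,\frac{da}a=1$ for almost every $\xi$. Then
\[ W_\psi f(a,b)=\langle f,\psi_{a,b}\rangle,\qquad \psi_{a,b}(x)=a^{-d/2}\psi\Big(\frac{x-b}a\Big), \]
defines an isometry from $L^2(\R^d)$ into $L^2(\HH,\mu)$. Wilczok showed, for $d=1$, that if $E\subset\HH$ has finite measure, then there is $c>0$ such that
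\begin{equation}\label{eq:main}
\int_{E^c}|W_\psi f|^2\,d\mu\ge c\|f\|^2\qquad\mbox{for all }f\in L^2(\R^d).
\end{equation}

For Cauchy wavelets and $f$ in the Hardy space, the transforms form a Bergman space, and Luecking's theorem~\cite{luecking} says that (\ref{eq:main}) holds exactly when $E^c$ is relatively dense. For general wavelets there are two obstructions to such a statement. If $\hat\psi$ and $\hat f$ are supported in annuli, then $W_\psi f$ lives in a horizontal slab. If $\psi$ is the Haar wavelet and $f=1_{[0,1]}$, then $W_\psi f$ lives in two cones.

One can obtain positive results by requiring $E$ to be locally small in a way that depends on the window. See Abreu and Speckbacher~\cite{abreu} for a special family of wavelets, and \cite{ascensi,jamingspeck} for sampling sets of the short-time Fourier transform. Conditions which do not depend on the window are harder to find. Following the work of Fern\'andez and Galbis~\cite{fernandez} on the short-time Fourier transform, Green and Mitkovski~\cite{green} proved (\ref{eq:main}) for a wide class of wavelets when $E$ is \textit{thin}, that is, when $\mu(E\cap B(z,1))\to0$ as $z\to\infty$. To our knowledge this is the largest class of sets treated so far for general wavelets.

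The goal of this paper is to show that a set satisfies (\ref{eq:main}) as soon as it stays away from the two obstructions above. Write $E_a=\{b:(a,b)\in E\}$, and let
\[ \Gamma_w(x;t_1,t_2)=\{(a,b): |b-x|\le wa,\ t_1\le a\le t_2\} \]
be a segment of the cone with vertex $x$ and aperture $w$. Our first condition says that $E$ has zero density along cones:
\begin{equation}\tag{V}
\lim_{R\to\infty}\ \sup_{x\in\R^d,\,t>0}\frac{\mu(E\cap\Gamma_w(x;t,Rt))}{\log R}=0\qquad\mbox{for every }w\ge1.
\end{equation}
The second says that, at all but a vanishing proportion of scales, the complement of $E_a$ is thick in the sense of Logvinenko and Sereda~\cite{logvinenko}. There is $\gamma>0$ such that
\begin{equation}\tag{H}
\lim_{R\to\infty}\ \sup_{t,J}\ \big|\{a\in[1,2]:|J\setminus E_{at}|<\gamma|J|\}\big|=0,
\end{equation}
where the supremum is over $t>0$ and cubes $J\subset\R^d$ of side at least $Rt$.

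Our main result (Theorem~\ref{thm:main}) is that \emph{{\rm(V)} and {\rm(H)} imply {\rm(\ref{eq:main})}}, and that (V) alone suffices if $\psi$ has compact support. When $d=1$, the wavelet can be any admissible function with $|x|^\alpha\psi\in L^2$ for some $\alpha>0$. The result is sharp in several ways. The limit in (V) cannot be replaced by any positive number, nor can a single aperture be used. Among unions of Whitney boxes satisfying (V), condition (H) is necessary for (\ref{eq:main}) to hold for all our wavelets. Finally, a bound $\mu(E\cap B(z,R))\le\Phi(R)$ guarantees (\ref{eq:main}) if and only if $\liminf\Phi(R)/R=0$. In particular, the support of a nonzero wavelet transform grows at least linearly.

Inequality (\ref{eq:main}) expresses the invertibility of a Toeplitz operator. For a bounded symbol $\sigma\ge0$, let
\[ T_\sigma f=\int_\HH\sigma(a,b)\langle f,\psi_{a,b}\rangle\psi_{a,b}\,d\mu. \]
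Then (\ref{eq:main}) reads $T_{1_{E^c}}\ge c$. The proofs for sets of finite measure and for thin sets rest on the compactness of $T_{1_E}$, which is not available to us. For example, take the balls of a fixed radius $r$ centered at the points $(2^{j^2},2^{j^2}Lm)$, $j\in\Z$, $m\in\Z^d$. If $L$ is large compared with $r$, their union $E$ satisfies (V) and (H). It grows exponentially, and the essential norm of $T_{1_E}$ tends to $1$ as $r\to\infty$.

The sections follow the steps of the proof, which replaces compactness by a weighted estimate of Carleman type. Section~\ref{sec:loc} contains the weighted bounds we need for the wavelet transform. In Section~\ref{sec:single} we recover the part of $f$ at one scale from the values of $W_\psi f$ on $E^c$. The error is small where $E$ is negligible. Elsewhere it is large, but its large part involves only \emph{finer} scales. Here we use Taylor approximation and the Remez inequality, as in Kovrijkine's proof~\cite{kovrijkine} of the Logvinenko--Sereda theorem. Working one scale at a time is in the spirit of Shubin, Vakilian, and Wolff~\cite{svw}. In Section~\ref{sec:sparse} we absorb the errors with a weight which jumps up below each substantial piece of $E$ and decays slowly elsewhere. As in Agmon's method~\cite{agmon}, the weight is defined by optimizing over paths, and (V) is what keeps it bounded. Sharpness and the consequences above are proved in Section~\ref{sec:app}.

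\section{Localization of the Wavelet Transform}\label{sec:loc}

We begin by describing our wavelets. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$.

\begin{definition}
An admissible $\psi$ belongs to $\cala$ if, for some $0<\alpha\le1$, one of the following holds.
\begin{itemize}
\item[(a)] $(1+|x|)^\alpha\psi\in L^1$ and $\|\psi(\cdot+h)-\psi\|_{1}=O(|h|^\alpha)$.
\item[(b)] $|x|^\alpha\psi\in L^2$, and either $d=1$ or $\psi$ is radial.
\end{itemize}
We call $\psi$ nondegenerate if, for every $\xi\ne0$, we have $\hat\psi(a\xi)\ne0$ for almost every $a>0$.
\end{definition}

The wavelets in (a) are those for which the hypotheses of \cite{green} are verified in that paper. From now on we fix $\psi\in\cala$ and set $\kappa=\alpha/2$. The letter $C$ denotes constants depending only on $d$ and the number $\gamma$ in (H), while $C_K$ may depend also on $\psi$ and on a parameter $K$. For a set $A$ of scales we write $|A|_*=\int_A\frac{da}a$.

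Let $\Psi_af(b)=a^{-d/2}W_\psi f(a,b)$. This is a convolution operator with multiplier $\overline{\hat\psi(a\xi)}$, and
\[ \int_{E^c}|W_\psi f|^2\,d\mu=\int_0^\infty\|\Psi_af\|^2_{L^2(E_a^c)}\,\frac{da}a. \]

\begin{lemma}\label{lem:dec}
We can write $\psi=\sum_{m\ge0}\psi_m$ in $L^2$, where $\psi_m$ is supported in $\{|x|\le2^{m+1}\}$ and, for $K\ge1$ and $\xi\ne0$,
\[ \int_{1/K}^K|\hat\psi_m(a\xi)|^2\,\frac{da}a\le C_K2^{-2\kappa m}\max\{|\xi|^{-d},|\xi|^{-2\kappa}\}. \]
\end{lemma}

\begin{proof}
Let $\psi_m=\chi_m\psi$, where $\{\chi_m\}$ is a smooth radial dyadic partition of unity, with $\chi_0$ supported in $\{|x|\le2\}$ and $\chi_m$ in $\{2^{m-1}\le|x|\le2^{m+1}\}$. In case (b), polar coordinates and Plancherel's theorem bound the integral by $C_K|\xi|^{-d}\|\psi_m\|_2^2$, and $\|\psi_m\|_2=O(2^{-\alpha m})$. In case (a), $|\hat\psi_m|\le\|\psi_m\|_1=O(2^{-\alpha m})$. Also $\|\psi_m(\cdot+h)-\psi_m\|_1=O(|h|^\alpha)$ uniformly in $m$, and the choice $h=\xi/(2|\xi|^2)$ gives $|\hat\psi_m(\xi)|=O(|\xi|^{-\alpha})$. Take the geometric mean of these two bounds.
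\end{proof}

Given a compact set $U\subset\R^d\setminus\{0\}$ and $c_0>0$, we say that a set $A$ of scales is \textit{$(U,c_0)$-resolving} if $\int_A|\hat\psi(a\xi)|^2\,\frac{da}a\ge c_0$ for all $\xi\in U$.

\begin{lemma}\label{lem:res}
Let $U\subset\R^d\setminus\{0\}$ be compact.
\begin{itemize}
\item[(i)] There are $K_1\ge2$ and $\tau>0$ such that $A$ is $(U,\frac12)$-resolving whenever $|[1/K_1,K_1]\setminus A|_*\le\tau$.
\item[(ii)] If $\psi$ is nondegenerate, then for each $K$ there is $c_0>0$ such that every $A\subset[1/K,K]$ with $|A|_*\ge1$ is $(U,c_0)$-resolving.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_\xi(a)=\hat\psi(a\xi)$. The map $\xi\mapsto u_\xi$ is continuous from $\R^d\setminus\{0\}$ into $L^2(\frac{da}a)$. In case (b) this is the continuity of dilations. In case (a) it follows by dominated convergence: $\hat\psi$ is H\"older continuous and admissibility forces $\hat\psi(0)=0$, so $|\hat\psi(\xi)|=O(\min\{|\xi|^\alpha,|\xi|^{-\alpha}\})$. Hence $\{u_\xi:\xi\in U\}$ is a compact subset of the unit sphere, which gives (i). For (ii), the infimum of $\|u\|_{L^2(A,da/a)}$ over the sets $A$ in question is a Lipschitz function of $u$, and it is positive at each $u_\xi$.
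\end{proof}

Since $u_\xi\neq 0$ for every $\xi\ne0$, analyticity shows that every compactly supported $\psi\in\cala$ is nondegenerate.

A \textit{weight} will be a function on $\R^d$ bounded above and below by positive constants, and $\|h\|_\omega^2=\int|h|^2\omega$. We call $\omega$ \textit{$r$-moderate} if
\[ \omega(x)\le(1+|x-y|/r)^\kappa\,\omega(y)\qquad\mbox{for all }x,y. \]
Such a weight is continuous, and is $r'$-moderate for $r'\le r$. An operator $T$ has \textit{propagation} $\rho$ if $Th(x)$ depends only on the values of $h$ within distance $\rho$ of $x$.

Fix a real radial $\varphi\in C_c^\infty(\{|x|<1\})$ with $\|\varphi\|_1=1$ such that $p=\hat\varphi$ is $O(|\xi|^d)$ at the origin. Let $P_t$ be the operator with multiplier $p(t\xi)$. It is a contraction on $L^2$ with propagation $t$. Let $\Psi_a^m$ be defined like $\Psi_a$, with $\psi_m$ in place of $\psi$.

\begin{lemma}\label{lem:weight}
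Let $\omega$ be $r$-moderate.
\begin{itemize}
\item[(i)] If $T$ is a bounded operator from $L^2(\R^d)$ into a (possibly Hilbert space valued) $L^2(\R^d)$ and has propagation $\rho$, then $\|Th\|_\omega\le C(1+\rho/r)^{\kappa/2}\|T\|\,\|h\|_\omega$.
\item[(ii)] If $r\ge1$, then for $s>0$ and $m\ge0$,
\[ \Big(\int_{1/K}^K\|\Psi^m_aP_sh\|_\omega^2\,\frac{da}a\Big)^{1/2}\le C_K2^{-\kappa m/2}\max\{s^\kappa,s^d\}\|h\|_\omega. \]
Consequently, the same bound holds for $\Psi_a$ without the factor $2^{-\kappa m/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of side $\rho$. On $Q$ we have $Th=T(h1_{3Q})$, and $\sup_Q\omega\le C(1+\rho/r)^\kappa\inf_{3Q}\omega$. Summing over $Q$ gives (i).

For (ii), consider $h\mapsto(\Psi_a^mP_sh)_{1/K\le a\le K}$, which has propagation $2^{m+1}K+s$. The function $p(\eta)^2\max\{|\eta|^{-d},|\eta|^{-2\kappa}\}$ is bounded. So by Lemma~\ref{lem:dec} and Plancherel's theorem, the unweighted norm of this operator is at most $C_K2^{-\kappa m}\max\{s^\kappa,s^{d/2}\}$. Now apply (i).
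\end{proof}

\section{Invertibility at a Single Scale}\label{sec:single}

In this section we work at scale $1$ and write $P=P_1$. For an integer $n$, the letter $I$ runs over the cubes of the grid of side $n$. We write $x_I$ for the center of $I$ and $jI$ for its concentric dilates. An $n$-moderate weight is comparable to $\omega(x_I)$ on $11I$, with constants depending only on $d$.

The first lemma is an inequality of G\aa rding type in which the available scales vary from cube to cube.

\begin{lemma}\label{lem:garding}
For each $0<\ep<1$ there is a compact set $U\subset\R^d\setminus\{0\}$ with the following property. For all $K\ge1$ and $c_0>0$ there is $n_0$ such that, if $n\ge n_0$, $\omega$ is $n$-moderate, and each $A_I\subset[1/K,K]$ is $(U,c_0)$-resolving, then
\[ \|P^2h\|_\omega\le Cc_0^{-1/2}\calo(Ph)+\ep\|h\|_\omega,\qquad \calo(v)^2=\sum_I\omega(x_I)\int_{A_I}\|\Psi_av\|^2_{L^2(3I)}\,\frac{da}a. \]
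\end{lemma}

\begin{proof}
Let $U=\{|p|\ge\ep'\}$, where $\ep'>0$ will be chosen below. Let $\psi'=\sum_{m\le m_0}\psi_m$, and split $\Psi_a=\Psi_a'+\Psi_a''$ accordingly. By Lemma~\ref{lem:dec}, if $m_0$ is large, then $\int_{A_I}|\hat\psi'(a\xi)|^2\frac{da}a\ge c_0/4$ on $U$ for every $I$. Therefore, for all $\xi$,
\[ p(\xi)^2\le\ep'^2+\frac4{c_0}\int_{A_I}|\hat\psi'(a\xi)|^2\,\frac{da}a. \]
Put $v=Ph$. Let $0\le\chi\le1$ equal $1$ on $2I$, vanish outside $3I$, and have Lipschitz constant $2/n$. If $n\ge2$, then $Pv=P(\chi v)$ on $I$, so Plancherel's theorem gives
\[ \|Pv\|^2_{L^2(I)}\le\ep'^2\|v\|^2_{L^2(3I)}+\frac4{c_0}\int_{A_I}\|\Psi_a'(\chi v)\|_2^2\,\frac{da}a. \]
For $a\le K$ the operator $\Psi'_a$ has propagation $\rho=2^{m_0+1}K$. If $n\ge\rho$, Young's inequality bounds $\|\Psi_a'(\chi v)-\chi\Psi_a'v\|_2$ by $2\rho n^{-1}\|\psi'\|_1\|v\|_{L^2(5I)}$. Hence
\[ \|\Psi'_a(\chi v)\|_2\le\|\Psi_av\|_{L^2(3I)}+\|\Psi''_av\|_{L^2(3I)}+2\rho n^{-1}\|\psi'\|_1\|v\|_{L^2(5I)}. \]
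Multiply by $\omega(x_I)$ and sum over $I$. Lemma~\ref{lem:weight} bounds $\|v\|_\omega$ by $C\|h\|_\omega$, and it also controls $\Psi_a''Ph$. We obtain
\[ \|P^2h\|_\omega\le Cc_0^{-1/2}\calo(Ph)+\Big(C\ep'+C_Kc_0^{-1/2}\big(2^{-\kappa m_0/2}+\rho n^{-1}\|\psi'\|_1\big)\Big)\|h\|_\omega. \]
Choose $\ep'=\ep/(2C)$, then $m_0$ large, and then $n_0$ large.
\end{proof}

To pass from $E_a^c$ to whole cubes we use the Remez inequality of Brudnyi and Ganzburg~\cite{brudnyi}: if $q$ is a real polynomial of degree at most $N$, $J\subset\R^d$ is a convex body, and $S\subset J$ has positive measure, then
\begin{equation}\label{eq:remez}
\sup_J|q|\le\big(4d|J|/|S|\big)^N\sup_S|q|.
\end{equation}

\begin{lemma}\label{lem:remez}
Let $J$ be a cube of side $\ell$, and let $\Pi$ be the orthogonal projection of $L^2(J)$ onto the polynomials of degree less than $n$ in each variable.
\begin{itemize}
\item[(i)] For smooth $u$, $\|u-\Pi u\|_{L^2(J)}\le(e\ell/n)^n\sum_{i=1}^d\|\partial_i^nu\|_{L^2(J)}$.
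\item[(ii)] If $Z\subset J$ and $|Z|\ge\gamma|J|$, then $\|u\|_{L^2(J)}\le C^n\big(\|u\|_{L^2(Z)}+\|u-\Pi u\|_{L^2(J)}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
In one variable, Taylor's formula and Young's inequality give (i) with the constant $\ell^n/n!\le(e\ell/n)^n$. In general $\Pi$ is a product of $d$ commuting one-variable projections, and the errors add.

For (ii), let $q=\Pi u$ and let $S$ be the subset of $Z$ on which $|q|^2\le2\|q\|^2_{L^2(Z)}/(\gamma|J|)$. Then $|S|\ge\gamma|J|/2$, and (\ref{eq:remez}) applied to $|q|^2$ gives $\|q\|_{L^2(J)}\le C^n\|q\|_{L^2(Z)}$. The triangle inequality finishes the proof.
\end{proof}

Now let $\Lambda$ be a positive integer, and divide each $I$ into $\Lambda^d$ equal cubes $J$. From here on $\Pi$ acts on each $J$ separately as in Lemma~\ref{lem:remez}.

\begin{proposition}\label{prop:single}
In the setting of Lemma~\ref{lem:garding}, let $0<\theta_I\le1$. Suppose that for every $I$ and every $a\in A_I$,
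\begin{itemize}
\item[(i)] $|J\setminus E_a|\ge\gamma|J|$ for all the cubes $J\subset11I$;
\item[(ii)] either $\theta_I=1$ or $|E_a\cap11I|\le\theta_I$.
\end{itemize}
Then, for $f\in L^2(\R^d)$,
\[ \|P^{4n}f\|_\omega\le c_0^{-1/2}C^n\bigg[\Big(\int_{1/K}^K\|1_{E_a^c}\Psi_af\|_\omega^2\,\frac{da}a\Big)^{1/2}+\cale\bigg]+\ep^n\|P^{2n}f\|_\omega, \]
where
\[ \cale^2=\sum_I\theta_I\int_{1/K}^K\int_{11I}|(1-\Pi)\Psi_af|^2\,\omega\,dx\,\frac{da}a. \]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:garding} to $h=P^{2j}f$ for $j=2n-1,\dots,n$ in turn. This gives
\begin{equation}\label{eq:iterate}
\|P^{4n}f\|_\omega\le Cc_0^{-1/2}\sum_{j=n}^{2n-1}\calo(P^{2j+1}f)+\ep^n\|P^{2n}f\|_\omega.
\end{equation}
Fix $I$ and $a\in A_I$, and let $u=\Psi_af$. Then $\Psi_aP^{2j+1}f=P^{2j+1}u$, and on $3I$ this function depends only on $u1_{11I}$. Split $u1_{11I}$ into its parts off $E_a$ and on $E_a$. For the second part use $\|Pg\|_2\le\min\{\|g\|_2,\|\varphi\|_2\|g\|_1\}$, the Cauchy--Schwarz inequality, and (ii). We get
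\[ \|P^{2j+1}u\|_{L^2(3I)}\le\|u\|_{L^2(11I\setminus E_a)}+C\theta_I^{1/2}\|u\|_{L^2(11I)}. \]
By (i) and Lemma~\ref{lem:remez}(ii),
\[ \|u\|_{L^2(11I)}\le C^n\big(\|u\|_{L^2(11I\setminus E_a)}+\|(1-\Pi)u\|_{L^2(11I)}\big). \]
Insert these two estimates into (\ref{eq:iterate}) and absorb the factor $n$ into $C^n$.
\end{proof}

\section{Sparse Toeplitz Operators}\label{sec:sparse}

We next construct the weights that absorb the errors in Proposition~\ref{prop:single}. In the following lemma, $H_k$ should be thought of as the set of points near which $E$ is substantial at scale $\lambda^{-k}$.

\begin{lemma}\label{lem:paths}
Let $\lambda\ge4$, $n\ge1$, and $H_k\subset\R^d$ for $k\in\Z$. Suppose that for all $w,\eta>0$ there is $D(w,\eta)\ge1$ such that, for every $x\in\R^d$, among any $N$ consecutive integers $k$ at most $\eta N+D(w,\eta)$ satisfy $\dist(x,H_k)\le w\lambda^{-k}$. Then there are $M<\infty$ and weights $1\le\Omega_k\le M$ such that
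\begin{itemize}
\item[(i)] $\Omega_k$ is $n\lambda^{-k}$-moderate;
\item[(ii)] $\lambda^{-\kappa}\Omega_k\le\Omega_{k+1}\le\lambda^n\Omega_k$;
\item[(iii)] $\Omega_{k+1}\ge\lambda^n\Omega_k$ on $H_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\vartheta_i$ equal $\lambda^n$ on $H_i$ and $\lambda^{-\kappa}$ elsewhere, and let $m_i(z)=(1+\lambda^i|z|/n)^\kappa$. Define
\begin{equation}\label{eq:paths}
\Omega_k(x)=\sup\prod_{i=j}^{k-1}\frac{\vartheta_i(y_i)}{m_{i+1}(y_{i+1}-y_i)},
\end{equation}
where the supremum is over all $j\le k$ and all paths $y_j,\dots,y_k$ with $y_k=x$. The empty product is $1$. Changing the last point of a path gives (i), because $m_k$ is submultiplicative. Repeating the last point gives (iii) and the first inequality in (ii). Finally, by (i) and $m_{k+1}\ge m_k$,
\[ \Omega_{k+1}(x)=\max\Big\{1,\ \sup_y\frac{\Omega_k(y)\vartheta_k(y)}{m_{k+1}(x-y)}\Big\}\le\lambda^n\Omega_k(x). \]

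It remains to bound the products in (\ref{eq:paths}). Fix a path with $N=k-j$ steps. Let $s_i=\log(1+\lambda^{i+1}|y_{i+1}-y_i|/n)$ and $S=\sum s_i$, and let $h$ be the number of indices $j\le i<k$ with $y_i\in H_i$. The logarithm of the product is
\[ \big((n+\kappa)h-\kappa N\big)\log\lambda-\kappa S. \]
This is not positive if $S\ge BN$, where $B=n\kappa^{-1}\log\lambda$. So we may assume $S\le BN$. With $\eta=\kappa/(4n+4\kappa)$, it suffices to prove that $h-4\eta N$ is bounded above independently of the path.

Define $T_0=1$, $D_l=D(ne^{T_l},\eta)$, and $T_{l+1}=T_l+BD_l/\eta$. By the pigeonhole principle, there is $l<\lceil B/\eta\rceil$ such that the $s_i$ lying in $(T_l,T_{l+1}]$ have sum at most $\eta N$. Call the index $i$ \textit{small}, \textit{medium}, or \textit{large} according as $s_i\le T_l$, $T_l<s_i\le T_{l+1}$, or $s_i>T_{l+1}$. There are at most $BN/T_{l+1}\le\eta N/D_l$ large indices. Cutting after each of them divides $\{j,\dots,k-1\}$ into at most $1+\eta N/D_l$ intervals.

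Call $i$ \textit{spoiled} if $i\le i'<i+s_{i'}$ for some medium index $i'$. A medium $i'$ spoils at most $s_{i'}+1\le2s_{i'}$ indices, so at most $2\eta N$ indices are spoiled. Suppose $i$ is not spoiled, and let $i_*$ be the last index of its interval. Every $i'$ with $i\le i'<i_*$ is small or medium, and hence satisfies $s_{i'}\le T_l+i'-i$. Therefore
\[ \lambda^i|y_i-y_{i_*}|\le n\sum_{i'=i}^{i_*-1}\lambda^{i-i'-1}e^{s_{i'}}\le\frac{ne^{T_l}}{\lambda-e}\le ne^{T_l}. \]
If moreover $y_i\in H_i$, then $\dist(y_{i_*},H_i)\le ne^{T_l}\lambda^{-i}$. Applying the hypothesis on each interval, with $x=y_{i_*}$, we obtain
\[ h\le2\eta N+\eta N+D_l(1+\eta N/D_l)=4\eta N+D_l. \]
Since $l<\lceil B/\eta\rceil$, this is the required bound.
\end{proof}

\subsection{Main Results}

We can now prove the uncertainty principle and deduce the invertibility of the corresponding Toeplitz operators.

\begin{theorem}\label{thm:main}
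Let $\psi\in\cala$, and let $E\subset\HH$ be a measurable set satisfying {\rm(V)}. Suppose that $E$ satisfies {\rm(H)} or that $\psi$ is nondegenerate. Then there exists $c>0$ such that
\[ \int_{E^c}|W_\psi f|^2\,d\mu\ge c\|f\|^2 \]
for all $f\in L^2(\R^d)$.
\end{theorem}

\begin{proof}
We may assume $\gamma\le\frac12$, and we take $\gamma=\frac12$ if (H) is not assumed. Let $\lambda\ge4$ be an integer depending only on $d$ and $\gamma$, to be specified in the last step. Put $\ep=1/\lambda$ and $\Lambda=\lambda^2$. Let $U$ be given by Lemma~\ref{lem:garding}, and $K_1,\tau$ by Lemma~\ref{lem:res}(i). The integer $n\ge\max\{\Lambda,2d+4\}$ will be large.

We use Section~\ref{sec:single} dilated by a factor $t>0$. Thus the cubes $I$ have side $nt$, the cubes $J$ have side $nt/\Lambda$, and $\Pi_t$ is the corresponding projection.

\medskip
\textit{Step 1: Good scales.} Let $G(t,I)$ be the set of $a\in[1/K,K]$ such that $|J\setminus E_{at}|\ge\gamma|J|$ for all $J\subset11I$. We claim that there are $K\ge K_1$ and $0<c_0\le\frac12$, \emph{independent of $n$}, such that for large $n$ every $G(t,I)$ is $(U,c_0)$-resolving.

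Under (H), take $K=K_1$ and $c_0=\frac12$. There are $(11\Lambda)^d$ cubes $J$ in $11I$, and $[1/K,K]$ is covered by a fixed number of octaves. So (H) shows that $|[1/K,K]\setminus G(t,I)|_*\to0$ as $n\to\infty$, uniformly in $t$ and $I$, and Lemma~\ref{lem:res}(i) applies.

Now let $\psi$ be nondegenerate and $\gamma=\frac12$. By Fubini's theorem and (V),
\[ \int_{t/K}^t|E_a\cap11I|\,\frac{da}a\le C\int_{13I}\mu\big(E\cap\Gamma_1(x;t/K,t)\big)\,dx=(nt)^d\,o(\log K) \]
as $K\to\infty$, uniformly in $n$, $t$, and $I$. If $a\in[1/K,1]\setminus G(t,I)$, then $|E_{at}\cap11I|\ge\frac12(nt/\Lambda)^d$. Hence $|[1/K,1]\setminus G(t,I)|_*=o(\log K)$. For large $K$ this gives $|G(t,I)|_*\ge1$, and Lemma~\ref{lem:res}(ii) applies.

\medskip
\textit{Step 2: The weights.} Let $\delta=\lambda^{-n-\kappa}$. Call $(t,I)$ \textit{light} if
\[ \int_{1/K}^K|E_{at}\cap11I|\,\frac{da}a\le\tau\delta t^d, \]
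and \textit{heavy} otherwise. In the heavy case take $A_I=G(t,I)$ and $\theta_I=1$. In the light case take $\theta_I=\delta$ and
\[ A_I=\{a\in[1/K,K]:|E_{at}\cap11I|\le\delta t^d\}. \]
This set is $(U,\frac12)$-resolving by Chebyshev's inequality and Lemma~\ref{lem:res}(i). It lies in $G(t,I)$ because $\delta t^d\le\frac12|J|$. So in both cases the hypotheses of the dilated Proposition~\ref{prop:single} hold for large $n$.

Define $k(t)\in\Z$ by $\lambda^{-k(t)-1}<t\le\lambda^{-k(t)}$. Let $H_k$ be the union of the cubes $11I$ over all heavy $(t,I)$ with $k(t)=k$. If $\dist(x,H_k)\le w\lambda^{-k}$, then
\[ \mu\big(E\cap\Gamma_{w'}(x;\lambda^{-k-1}/K,K\lambda^{-k})\big)\ge\tau\delta K^{-d},\qquad w'=K\lambda(w+1+11n\sqrt d). \]
As $k$ varies, these cone segments have bounded overlap. Thus (V) gives the hypothesis of Lemma~\ref{lem:paths}, and we obtain weights $1\le\Omega_k\le M$.

Fix $t$ and write $k=k(t)$. The weight $\Omega_k$ is $nt$-moderate. The weight $\Omega_{k+1}$ is $nt/\lambda$-moderate, so it is $t$-moderate and is comparable to a constant on each $J$. By Lemma~\ref{lem:paths}(iii) in the heavy case, and by Lemma~\ref{lem:paths}(ii) in the light case,
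\begin{equation}\label{eq:gain}
\theta_I\Omega_k\le\lambda^{-n}\Omega_{k+1}\qquad\mbox{on }11I.
\end{equation}
If $s>0$ and $k'=k(st)$, then $\lambda^{k-k'-1}<s<\lambda^{k-k'+1}$. Lemma~\ref{lem:paths}(ii) therefore gives
\begin{equation}\label{eq:comp1}
\Omega_{k+1}\le
\begin{cases} s^{-\kappa}\,\Omega_{k'}, & s\le1/\lambda,\\ (\lambda^2s)^n\,\Omega_{k'}, & s>1/\lambda,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:comp2}
\Omega_k\le\big(\lambda\max\{s,1/s\}\big)^n\,\Omega_{k'}.
\end{equation}

\medskip
\textit{Step 3: The errors.} Let $g_t=P_t^{4n}f$ and $\nu=\int_0^\infty p(t\xi)^{8n}\frac{dt}t$. This number does not depend on $\xi\ne0$, and $\nu\ge C^{-n}$. By Plancherel's theorem,
\begin{equation}\label{eq:calderon}
f=\frac1\nu\int_0^\infty P_{st}^{4n}g_{st}\,\frac{ds}s,\qquad\int_0^\infty\|g_t\|^2\,\frac{dt}t=\nu\|f\|^2,
\end{equation}
where the first integral converges in $L^2$ as an improper integral. Set
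\[ X(t)=\|g_t\|_{\Omega_{k(t)}},\qquad Y(t)^2=\int_{t/K}^{Kt}\|\Psi_af\|^2_{L^2(E_a^c)}\,\frac{da}a. \]
Proposition~\ref{prop:single} with $\omega=\Omega_k$, together with (\ref{eq:gain}), yields
\begin{equation}\label{eq:onescale}
X(t)\le c_0^{-1/2}C^n\Big[M^{1/2}Y(t)+\lambda^{-n/2}\mathcal N(f)\Big]+\lambda^{-n}\|P_t^{2n}f\|_{\Omega_k},
\end{equation}
where
\[ \mathcal N(f)^2=\int_{1/K}^K\|(1-\Pi_t)\Psi_{at}f\|^2_{\Omega_{k+1}}\,\frac{da}a. \]
We will insert (\ref{eq:calderon}) into the last two terms of (\ref{eq:onescale}). Let $\phi(s)=\min\{s^{\kappa/2},s^{-1}\}$.

First we claim that
\begin{equation}\label{eq:N}
\mathcal N(P_{st}^{4n}g)\le C_KC^n\max\{s^\kappa,s^{d+1}\}\min\{1,(\Lambda s)^{-n}\}\,\|g\|_{\Omega_{k+1}}.
\end{equation}
Since $\Omega_{k+1}$ is comparable to a constant on each $J$, we have $\|(1-\Pi_t)u\|_{\Omega_{k+1}}\le C\|u\|_{\Omega_{k+1}}$. By Lemma~\ref{lem:remez}(i) we also have
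\[ \|(1-\Pi_t)u\|_{\Omega_{k+1}}\le C(et/\Lambda)^n\sum_i\|\partial_i^nu\|_{\Omega_{k+1}}. \]
Apply these to $u=\Psi_{at}P_{st}(P_{st}^{4n-1}g)$, and estimate the factor $\Psi_{at}P_{st}$ by the dilated Lemma~\ref{lem:weight}(ii). The operators $P_{st}^{4n-1}$ and $\partial_i^nP_{st}^{4n-1}$ have propagation $4nst$, and their $L^2$ norms are at most $1$ and $(C/(st))^n$. By Lemma~\ref{lem:weight}(i), the weight costs a further factor of at most $C^n(1+s)$. This proves (\ref{eq:N}).

Now take $g=g_{st}$ in (\ref{eq:N}) and use (\ref{eq:comp1}). For $s\le1/\lambda$ the resulting function of $s$ is at most $s^\kappa s^{-\kappa/2}$. For $s>1/\lambda$ it is at most $\max\{s^\kappa,s^{d+1}\}(\lambda^2s)^{-n/2}$. Both are bounded by $\phi(s)$, since $n\ge2d+4$. Therefore
\begin{equation}\label{eq:err1}
\mathcal N(f)\le C_KC^n\int_0^\infty\phi(s)X(st)\,\frac{ds}s.
\end{equation}

Next, $|p(\xi)p(s\xi)|\le C\min\{s,1/s\}$. Hence $P_t^{2n}P_{st}^{4n}$ has $L^2$ norm at most $C^n\min\{s,1/s\}^{2n}$, and it has propagation $(2+4s)nt$. Lemma~\ref{lem:weight}(i) and (\ref{eq:comp2}) give
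\begin{equation}\label{eq:err2}
\|P_t^{2n}f\|_{\Omega_k}\le C^n\lambda^{n/2}\int_0^\infty\phi(s)X(st)\,\frac{ds}s.
\end{equation}

\medskip
\textit{Step 4: Absorption.} Combining (\ref{eq:onescale}), (\ref{eq:err1}), and (\ref{eq:err2}), we find a constant $C_1$, depending only on $d$ and $\gamma$, such that
\[ X(t)\le c_0^{-1/2}C_1^nM^{1/2}Y(t)+c_0^{-1/2}C_K\Big(\frac{C_1}{\sqrt\lambda}\Big)^n\int_0^\infty\phi(s)X(st)\,\frac{ds}s. \]
Since $C_1$ does not depend on $\lambda$, we may take $\lambda\ge4C_1^2$ from the start. Since $K$ and $c_0$ do not depend on $n$, we may then take $n$ so large that $c_0^{-1/2}C_K2^{-n}\int_0^\infty\phi(s)\frac{ds}s\le\frac12$. Minkowski's inequality in $L^2(\frac{dt}t)$ now gives
\[ \|X\|\le c_0^{-1/2}C_1^nM^{1/2}\|Y\|+\tfrac12\|X\|. \]
By (\ref{eq:calderon}), $\nu\|f\|^2\le\|X\|^2\le M\nu\|f\|^2<\infty$, so the last term can be absorbed. Finally, $\|Y\|^2=2\log K\int_{E^c}|W_\psi f|^2\,d\mu$, and the theorem follows.
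\end{proof}

\begin{remark}
The proof shows that $c$ depends on $E$ only through $\gamma$ and the rates of convergence in {\rm(V)} and {\rm(H)}.
\end{remark}

\begin{theorem}\label{thm:toeplitz}
Let $\psi\in\cala$ and let $\sigma\ge0$ be bounded and measurable. Suppose that for some $\varrho>0$ the set $E=\{\sigma<\varrho\}$ satisfies {\rm(V)}, and that $E$ satisfies {\rm(H)} or $\psi$ is nondegenerate. Then $T_\sigma$ is invertible on $L^2(\R^d)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $\langle T_\sigma f,f\rangle\ge\varrho\int_{E^c}|W_\psi f|^2\,d\mu\ge\varrho c\|f\|^2$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Sharpness}

We first show that arbitrarily narrow cones and slabs are already too large.

\begin{proposition}\label{prop:sharp}
Let $\ep>0$ and $v\in\R^d$.
\begin{itemize}
\item[(i)] There is a nondegenerate $\psi\in\cala$ for which {\rm(\ref{eq:main})} fails with $E=\{|b-av|<\ep a\}$.
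\item[(ii)] There is a Schwartz function $\psi\in\cala$ such that $W_\psi\psi$ vanishes outside $E=\{|\log a|<\ep\}$.
\item[(iii)] If $d=1$ and $\psi\in\cala$ is supported in $[-L,L]$, then $W_\psi1_{[0,1]}$ vanishes outside $\{|b|\le La\}\cup\{|b-1|\le La\}$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), take a nonzero real radial $h\in C_c^\infty(\{|x|<\ep\})$ and define
\[ \hat\psi(\xi)=|\xi|^{d/2}\hat h(\xi)e^{2\pi iv\cdot\xi}. \]
Multiply $h$ by a constant so that $\psi$ is admissible. Both $\psi$ and $\nabla\psi$ are $O((1+|x|)^{-3d/2})$, so $\psi\in\cala$. It is nondegenerate because $\hat h$ is radial and analytic.

Let $\hat f_N(\xi)=|\xi|^{-d/2}1_{\{1\le|\xi|\le N\}}$, so that $\|f_N\|^2$ is a constant multiple of $\log N$. The Fourier transform of $\Psi_af_N$ is
\[ a^{d/2}\hat h(a\xi)e^{-2\pi iav\cdot\xi}\,1_{\{1\le|\xi|\le N\}}. \]
Without the last factor, this is the Fourier transform of $a^{-d/2}h((b-av)/a)$, which is supported in $E_a$. Put $F_0(r)=\int_{|\eta|<r}|\hat h|^2$ and $F_\infty(r)=\int_{|\eta|>r}|\hat h|^2$. For $1/N\le a\le1$ it follows that
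\[ \|\Psi_af_N\|^2_{L^2(E_a^c)}\le F_0(a)+F_\infty(aN). \]
For the remaining scales, $\|\Psi_af_N\|_2^2$ is at most $F_\infty(a)$ if $a>1$ and at most $F_0(aN)$ if $a<1/N$. Hence
\[ \int_{E^c}|W_\psi f_N|^2\,d\mu\le2\int_0^1F_0(r)\,\frac{dr}r+2\int_1^\infty F_\infty(r)\,\frac{dr}r. \]
The right side is finite and independent of $N$, so (\ref{eq:main}) fails.

For (ii), take $\hat\psi$ smooth, radial, and supported in $\{|\log|\xi||<\ep/2\}$. For (iii), $\int\psi=0$, so $\psi_{a,b}$ is orthogonal to $1_{[0,1]}$ unless $[b-La,b+La]$ contains $0$ or $1$.
\end{proof}

The set in (i) satisfies (H), and the quotient in (V) is at most $C\ep^d$ for every aperture. Thus zero density cannot be replaced by any fixed positive density. If $|v|>w+\ep$, this set meets every cone of aperture $w$ in a set of uniformly bounded measure, so no single aperture suffices. The set in (ii) satisfies (V), so (H) cannot be dropped for general wavelets. Part (iii) shows that, when $d=1$, condition (V) cannot be dropped for any compactly supported wavelet.

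\subsection{Growth of Supports}

By Chebyshev's inequality, (H) holds with $\gamma=\frac12$ if $E$ has zero density in slabs, that is, if
\begin{equation}\label{eq:slab}
\frac{t^d}{|J|}\,\mu\big(E\cap([t,2t]\times J)\big)\to0
\end{equation}
uniformly as the ratio of the side of $J$ to $t$ tends to infinity.

Thin sets satisfy both (V) and (\ref{eq:slab}). Indeed, cover a cone segment or a box $[t,2t]\times J$ by unit balls of bounded overlap. For each $\eta>0$, all but a bounded number of these balls meet a thin set in measure at most $\eta$. So, for wavelets in $\cala$, Theorems~\ref{thm:main} and~\ref{thm:toeplitz} contain the wavelet theorems of \cite{wilczok} and \cite{green}. They also determine how far finite measure can be relaxed in terms of growth.

\begin{theorem}\label{thm:growth}
Let $\Phi:[1,\infty)\to(0,\infty)$ be nondecreasing. The following are equivalent.
\begin{itemize}
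\item[(i)] Inequality {\rm(\ref{eq:main})} holds for every $\psi\in\cala$ and every $E$ such that $\mu(E\cap B(z,R))\le\Phi(R)$ for all $z\in\HH$ and $R\ge1$.
\item[(ii)] $\displaystyle\liminf_{R\to\infty}\Phi(R)/R=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii), and let $E$ be as in (i). Fix $w$. For large $R$, the segment $\Gamma_w(x;t,e^Rt)$ lies in a hyperbolic ball of radius $R$. Covering longer segments by these, we see that the upper limit in (V) is at most $\Phi(R)/R$. For large $R$, a box $[t,2t]\times J$ with $J$ of side $e^{R/4}t$ also lies in a ball of radius $R$. Covering larger boxes by these, we see that the upper limit in (\ref{eq:slab}) is at most $2^d\Phi(R)e^{-dR/4}$. Both bounds tend to zero along a suitable sequence of radii, so Theorem~\ref{thm:main} gives (i).

If (ii) fails, then $\Phi(R)\ge c'R$ for some $c'>0$ and all $R\ge1$. On a ball of radius $R$, $\log a$ ranges over an interval of length $2R$. So the set in Proposition~\ref{prop:sharp}(i) satisfies $\mu(E\cap B(z,R))\le C\ep^dR$. For small $\ep$ it contradicts (i).
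\end{proof}

\begin{cor}
If $\psi\in\cala$ and $0\ne f\in L^2(\R^d)$, then there exists $c>0$ such that
\[ \sup_{z\in\HH}\mu\big(\{W_\psi f\ne0\}\cap B(z,R)\big)\ge cR\qquad\mbox{for all }R\ge1. \]
\end{cor}

\begin{proof}
Take $\Phi(R)$ to be the left side. Inequality (\ref{eq:main}) fails for $E=\{W_\psi f\ne0\}$, so $\liminf\Phi(R)/R>0$ by Theorem~\ref{thm:growth}. Also $\Phi(1)>0$.
\end{proof}

By Proposition~\ref{prop:sharp}(iii), linear growth is attained by the Haar transform of $1_{[0,1]}$.

\subsection{Unions of Whitney Boxes}

Let $Q_{j,m}=(2^j,2^{j+1}]\times2^j(m+[0,1)^d)$ for $j\in\Z$ and $m\in\Z^d$. By a \textit{block of size $L$} we mean a union of the boxes $Q_{j,m}$ with $j$ fixed and $m\in m_0+\{0,\dots,L-1\}^d$.

\begin{cor}
Let $E$ be a union of boxes $Q_{j,m}$ which satisfies {\rm(V)}. Then {\rm(\ref{eq:main})} holds for every $\psi\in\cala$ if and only if $E$ does not contain blocks of arbitrarily large size.
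\end{cor}

\begin{proof}
If $E$ contains no block of size $L$, then (H) holds with $\gamma=(2L)^{-d}$, and Theorem~\ref{thm:main} applies. Conversely, take $\psi$ from Proposition~\ref{prop:sharp}(ii) with $\ep=\frac12\log2$. Given a block of size $L$ in $E$ at level $j$, let $f=\psi_{a,b}$, where $a=2^{j+1/2}$ and $b$ is the horizontal center of the block. Then $W_\psi f$ is a left translate of $W_\psi\psi$ and vanishes outside the slab containing the block. Its norm outside the block therefore tends to zero as $L\to\infty$, while $\|f\|=\|\psi\|$.
\end{proof}

Two questions remain. Condition (V) is optimal as a density condition, but we do not characterize the individual sets of positive density for which (\ref{eq:main}) holds. We also do not know whether Theorem~\ref{thm:main} holds for admissible wavelets with no decay at all.

\end{document}
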